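\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\vev[1]{\langle #1\rangle}
\newcommand\ket[1]{| #1\rangle}
\newcommand{\vac}{\ket 0}
\newcommand{\CE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CZ}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\title{Submatrix deconfinement for individual strings and at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In free gauged multi-matrix quantum mechanics, the ensemble of singlets with $n$ quanta is known to be carried by a submatrix of size $M\simeq 2\sqrt n$. This paper proves that at large $N$ the statement needs neither the ensemble average nor the absence of interactions. In a single trace state whose word has no long repeated subword, $M=2\sqrt n+n^{1/6}\chi$, where $\chi$ has the Tracy-Widom distribution. This covers almost every word for $n\log^2 n\ll N$, a range that is optimal up to the logarithms. The same law holds in the Gibbs state of interacting models, including the $SU(2)$ sector of ${\cal N}=4$ SYM at one loop, for every ratio of coupling to temperature and $n^{5/2}\ll N$. The interaction appears in the Gaussian fluctuations of the Young diagram, whose variances are computed in terms of the R\'enyi entropies of the string.}

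\begin{document}
\maketitle

\section{Introduction}

Gauged quantum mechanics of several $N\times N$ matrices has a Hagedorn density of states at energies $1\ll E\ll N^2$ \cite{Sundborg,Aharony}. There are two pictures of these states. In one they are long strings, made of traces. In the other a submatrix is deconfined while the rest of the matrix stays in its ground state. The second picture was proposed as a description of small black holes in $AdS$ \cite{Asplund,HanadaMaltz}.

Berenstein connected the two pictures in the free theory \cite{Berenstein}. He labeled the singlets by Young diagrams, read the number of rows as the size of the submatrix, and argued that it scales like $\sqrt E$. Since traces and diagrams count the same states, he took this as an example of the correspondence between strings and black holes.

The free ensemble is now understood in much more detail. The submatrix was related to the Polyakov loop, and its states were constructed by averaging over the gauge group, in \cite{HIW,HJPW}. Its size is $M\simeq 2\sqrt E$. Berenstein and Yan \cite{BY}, using \cite{PPY}, argued that the dominant diagrams have the Vershik-Kerov-Logan-Shepp (VKLS) shape of the Plancherel measure; see also the earlier work \cite{DG}. Shimada and Watanabe derived this shape by a saddle point method \cite{SW}. They also proposed a definition of dominant diagrams for interacting models, while their computation is for the Gaussian model. Tracy-Widom statistics has been connected to the Hagedorn transition in \cite{Wall}.\footnote{I know \cite{Wall} only through its citation in \cite{SW}. I claim no priority for the Tracy-Widom law in the free thermal ensemble.}

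Equal counting does not tell us whether a given string lives on a submatrix. The state $\Tr(A^n)\vac$, for instance, contains only hook diagrams and typically has of order $n$ rows. The same difficulty arises with interactions. The Boltzmann factor then selects an exponentially small fraction of the states at each level, and a statement about most free states says nothing about them. This leaves two questions. Which individual strings are submatrix states? And how large is the submatrix at finite coupling?

The purpose of this paper is to answer both, with proofs, when $N$ is large compared to the number of quanta $n$. The size $M$ is treated as a gauge invariant operator. The law that will be established is
\begin{equation}\label{TW}
\lim_{n\to\infty}\Prob\left(M\le 2\sqrt n+y\,n^{1/6}\right)=F_2(y),
\end{equation}
where $F_2$ is the GUE Tracy-Widom distribution. The idea is that a function of the Young diagram acts on a string by cutting it and reconnecting the parts. The term with no cuts gives the Plancherel average. The other terms need the string to overlap with a rearranged copy of itself, which is rare both for a word without long repetitions and for a thermal spin chain.

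Section \ref{sec:setup} defines $M$ and derives the formula behind this idea. Section \ref{sec:compare} turns it into a criterion for \eqref{TW}. In section \ref{sec:word} the criterion is verified for individual traces (Theorem \ref{thm:word}), and examples show where the conclusion fails. Section \ref{sec:thermal} treats interacting models (Theorem \ref{thm:thermal}). Section \ref{sec:renyi} computes the fluctuations of the shape (Theorem \ref{thm:clt}), and section \ref{sec:conc} concludes.

\section{Traces, Young diagrams and the size of the submatrix}\label{sec:setup}

I use the standard description of singlets by permutations \cite{CJR,BCK,Ramgoolam}. Let $A_1,\dots,A_d$, with $d\ge2$ fixed, be matrices of bosonic raising operators, and let $V=\mathbb C^d$. A word $w$ of length $n$ and a permutation $\sigma\in S_n$ give the state
\begin{equation}
\prod_{p=1}^n (A_{w_p})^{i_p}_{i_{\sigma(p)}}\vac ,
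\end{equation}
which has one trace for each cycle of $\sigma$. The labels $p$ will be called sites and the pairs $(p,\sigma(p))$ links. Relabeling the sites does not change the state. Singlets are therefore labeled by vectors in
\begin{equation}
\mathcal H_n=\left(\mathbb C[S_n]\otimes V^{\otimes n}\right)^{S_n},\qquad \gamma:\ \sigma\otimes\psi\mapsto\gamma\sigma\gamma^{-1}\otimes\gamma\psi .
\end{equation}
The planar inner product is the one in which the $\sigma\otimes w$ are orthonormal.

A central element $f$ of $\mathbb C[S_n]$ acts on $\mathcal H_n$ by multiplication. It is the same thing as a function $f(R)$ of Young diagrams with $n$ boxes, and the coefficient of a permutation $\pi$ in it is
\begin{equation}\label{coef}
[\pi]f=\frac1{n!}\sum_R f(R)\,d_R\,\chi_R(\pi).
\end{equation}
Here $d_R$ and $\chi_R$ are the dimension and character of $R$. In particular $[1]f=\vev f_{Pl}$ is the average in the Plancherel measure $d_R^2/n!$. By Schur-Weyl duality $R$ is the $U(N)$ representation carried by the upper indices, which is the diagram used in \cite{Berenstein,BY}. We define $M$ to be its number of rows, and write $R_i$ for the row lengths.

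The content $c$ of a box is its column number minus its row number. A symmetric function of the Jucys-Murphy elements $X_i=\sum_{j<i}(j\,i)$ is central, and its value on $R$ is the same function of the contents. By Wick's theorem, the inner product at finite $N$ is $n!N^n\vev{\Psi'|\Omega_N|\Psi}$, where
\begin{equation}\label{Omega}
\Omega_N=\sum_\pi N^{-|\pi|}\pi,\qquad \Omega_N(R)=\prod_{\rm boxes}\left(1+\frac cN\right),
\end{equation}
and $|\pi|$ is $n$ minus the number of cycles of $\pi$.

This shows why $M$ is the size of the submatrix. Build the $U(m)$ singlet labeled by $\Psi$ from the upper left $m\times m$ block, and average it over $U(N)$ as in \cite{HJPW}. Its overlap with any $U(N)$ singlet $\Psi'$ is $n!m^n\vev{\Psi'|\Omega_m|\Psi}$, so the averaged state is proportional to $\Omega_N^{-1}\Omega_m\Psi$. Now $\Omega_m(R)\ne0$ exactly when $R$ has at most $m$ rows. Hence the subspace $M\le m$ consists precisely of the gauge averages of states of an $m\times m$ block.

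Let us fix the trace structure $\sigma$, with centralizer $\CZ_\sigma$. A unit vector $\psi\in V^{\otimes n}$ invariant under $\CZ_\sigma$ gives the unit vector $(n!|\CZ_\sigma|)^{-1/2}\sum_\gamma\gamma\sigma\gamma^{-1}\otimes\gamma\psi$ of $\mathcal H_n$. The planar expectation of $f$ in it is
\begin{equation}
\frac1{|\CZ_\sigma|}\sum_\gamma\vev{\psi|\gamma|\psi}\,[\pi_\gamma]f,\qquad \pi_\gamma=\sigma^{-1}\gamma^{-1}\sigma\gamma .
\end{equation}
More generally, take a density matrix $\rho$ on $V^{\otimes n}$, project it on the invariant vectors and normalize it. The class of $\pi_\gamma$ is unchanged when $\gamma$ is multiplied on either side by an element of $\CZ_\sigma$. The projectors can thus be absorbed in the sum, and we get
\begin{equation}\label{master}
\vev f=\vev f_{Pl}+\frac1\nu\sum_{\gamma\notin\CZ_\sigma}\tr(\rho\gamma)\,[\pi_\gamma]f,\qquad \nu=\sum_{z\in\CZ_\sigma}\tr(\rho z).
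\end{equation}

The permutation $\pi_\gamma$ moves $p$ exactly when $\gamma\sigma(p)\ne\sigma\gamma(p)$. We then say that $\gamma$ breaks the link $(p,\sigma(p))$. Let $s(\gamma)$ be the number of broken links and $m(\gamma)$ the number of sites moved by $\gamma$. Notice also that $\pi_\gamma$ is even. By \eqref{coef} and \eqref{master}, the planar law of $R$ is invariant under transposition of the diagram. In particular $M$ and $R_1$ have the same law.

\section{Comparing with the Plancherel measure}\label{sec:compare}

Two facts about the Plancherel measure will be used. First, the distribution of $c/\sqrt n$ over the boxes converges in probability, together with its moments, to the density
\begin{equation}\label{VKLS}
\frac1\pi\left(u\arcsin\frac u2+\sqrt{4-u^2}\right)-\frac{|u|}2,\qquad |u|\le2 .
\end{equation}
This is the VKLS shape \cite{LS,VK,IO}. Second, the variables
\begin{equation}
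x_i=n^{-1/6}\left(R_i-i+\tfrac12-2\sqrt n\right),\qquad i=1,2,\dots
\end{equation}
converge jointly in law to the Airy point process, whose largest point has distribution $F_2$ \cite{BDJ,Okounkov,BOO,Johansson}.

The shape alone does not determine $M$, since a few long columns cost almost no area. To see the edge I follow the exponential moment method of Okounkov \cite{Okounkov}. For $t>0$ let $\varsigma(t)=2\sinh(t/2)$ and
\begin{equation}
\CE(t)=\frac1{\varsigma(t)}+\varsigma(t)\sum_{i=1}^ne^{tX_i}.
\end{equation}
Its value on $R$ is $\sum_{i\ge1}e^{t(R_i-i+1/2)}$. For a permutation $\pi$ whose nontrivial cycles have lengths $\mu_1,\mu_2,\dots$, adding up to $s$, define
\begin{equation}
u_T(\pi)=n^{-s/2}\prod_i\min(1,\mu_iT).
\end{equation}
From here on, $C$ denotes a constant independent of $n$ that may change from line to line.

\begin{lemma}\label{lem:coef}
Let $t_1,\dots,t_J>0$ and $T=\sum t_a$, with $J$ fixed and $\sqrt n\,T^3$ bounded. Then for all $\pi$,
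\begin{equation}\label{coefbound}
0\le[\pi]\prod_{a=1}^J\CE(t_a)\le C\,u_T(\pi)\prod_{a=1}^J\frac{e^{2\sqrt n\,t_a}}{t_a(1+\sqrt n\,t_a)^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_l$ be the power sum symmetric functions. By the Frobenius formula, \eqref{coef} is computed as follows. Act on $p_1^{n-s}\prod p_{\mu_i}$ with the operator that multiplies the Schur function $s_R$ by $f(R)$, and take the coefficient of $p_1^n$. For $f=\CE(t)$ this operator is known \cite{LT} to be the $z^0$ term of
\begin{equation}
\frac1{\varsigma(t)}\exp\Big(\sum_l\varsigma(lt)z^l\frac{p_l}l\Big)\exp\Big(\sum_l\varsigma(lt)z^{-l}\frac\partial{\partial p_l}\Big).
\end{equation}
Normal ordering $J$ of these produces the factor
\begin{equation}
B=\exp\sum_{a<b}\sum_l\frac{\varsigma(lt_a)\varsigma(lt_b)}l\Big(\frac{z_b}{z_a}\Big)^l .
\end{equation}
Put $\alpha^\pm_l=\sum_a\varsigma(lt_a)z_a^{\pm l}$. The derivatives shift $p_l$ by $\alpha_l^-$, so
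\begin{equation}
[\pi]\prod_a\CE(t_a)=\frac1{\prod_a\varsigma(t_a)}\,[z^0]\;B\,\prod_i\alpha^-_{\mu_i}\sum_j\binom{n-s}j\frac{(\alpha_1^-)^j(\alpha_1^+)^{s+j}}{(s+j)!}.
\end{equation}
Every Laurent coefficient here is nonnegative. Since $\binom{n-s}j\le n^j/j!$, we get an upper bound if we replace the sum over $j$ by $n^{-s/2}\exp\sqrt n(\alpha_1^++\alpha_1^-)$.

Now extract the constant term by integrating over the circles $|z_a|=e^{2(J-a+1)T}$. Using $\varsigma(y)\le ye^{y/2}$, on these circles we have
\begin{equation}
|B|\le\exp\Big(\frac{T^2}2\sum_lle^{-lT}\Big)\le e^{1/2},\qquad |\alpha^-_l|\le lTe^{-lT}\le\min(1,lT).
\end{equation}
The modulus of the remaining exponential integrates to a product of Bessel functions $I_0(y_a)$, with
\begin{equation}
y_a=2\sqrt n\,\varsigma(t_a)\cosh\log|z_a|=2\sqrt n\,t_a+O(\sqrt n\,T^3).
\end{equation}
The bound $I_0(y)\le Ce^y(1+y)^{-1/2}$ completes the proof.
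\end{proof}

In view of \eqref{master}, the quantity that measures the departure of a state from the Plancherel measure is
\begin{equation}\label{Delta}
\Delta(T,k)=\frac1\nu\sum_{\gamma:\ 0<s(\gamma)\le k}|\tr(\rho\gamma)|\;u_T(\pi_\gamma).
\end{equation}
It increases with $T$ and $k$. If $|[\pi]f|\le Cu_T(\pi)$, and $f$ contains no permutation that moves more than $k$ points, then $|\vev f-\vev f_{Pl}|\le C\Delta(T,k)$.

\begin{lemma}\label{lem:crit}
Consider a sequence of planar states of the form \eqref{master}, and put $\lambda=(\log n)^{5/4}$.
\begin{enumerate}
\item[(i)] If $\Delta(C\lambda/\sqrt n,C\lambda)\to0$ for every $C$, the diagram converges to the VKLS shape and $M/\sqrt n\to2$, both in probability.
\item[(ii)] If $\Delta(Cn^{-1/6},Cn^{1/3}\log n)\to0$ for every $C$, then \eqref{TW} holds as well.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $a$-th moment of the rescaled contents is $f_a=n^{-1-a/2}\sum_iX_i^a$. Its coefficients are bounded by those of $a!\,n^{-1/2}\CE(n^{-1/2})$. By Lemma \ref{lem:coef}, $\vev{f_a^J}_{Pl}$ is bounded and $\vev{f_a^J}-\vev{f_a^J}_{Pl}\to0$ for each $J$. So the mean of $f_a$ tends to the moment of \eqref{VKLS} and its variance tends to zero. The contents therefore converge in distribution to \eqref{VKLS}. The number of boxes changes by at most one between neighboring diagonals, so the convergence of the shape is uniform. In particular $R_1\ge(2-\epsilon)\sqrt n$ with probability tending to one.

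For the upper bound, let $\CE_\kappa$ be $\CE$ with each exponential replaced by its Taylor polynomial of even degree $\kappa$. This polynomial is positive on the real line, so $\CE_\kappa$ is a positive operator. A product of $J$ such operators still obeys \eqref{coefbound}, and its permutations move at most $2J\kappa$ points. Take $t=\lambda/\sqrt n$ and $\kappa=2\lceil10\lambda\rceil$. Then $\vev{\CE_\kappa(t)}\le Ce^{2\lambda}/t$. A box of content at least $(2+\epsilon)\sqrt n$, with $\epsilon\le1$, forces $\CE_\kappa(t)\ge\frac t2e^{(2+\epsilon)\lambda}$. By Markov's inequality this has probability at most $Cne^{-\epsilon\lambda}\to0$. Transposition gives the statement for $M$.

(ii) Take $t=\tau n^{-1/6}$ and $\kappa=2\lceil n^{1/3}\log n\rceil$, and define
\begin{equation}
Y(\tau)=e^{-2\sqrt n\,t}\CE(t)=\sum_ie^{\tau x_i},\qquad Y_\kappa(\tau)=e^{-2\sqrt n\,t}\CE_\kappa(t).
\end{equation}
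By Lemma \ref{lem:coef}, all mixed moments of the $Y_\kappa$ at fixed $\tau_a>0$ are bounded and differ from their Plancherel values by $o(1)$. Let $G$ be the event that all contents satisfy $|c|\le3\sqrt n$. It has probability $1-o(1)$ in both measures, by (i). On $G$, Taylor's theorem gives $Y-Y_\kappa=o(1)$ uniformly. The complement of $G$ contributes $o(1)$ to the moments of $Y_\kappa$, by the Cauchy-Schwarz inequality. Hence
\begin{equation}\label{laplace}
\Big\langle1_G\prod_aY(\tau_a)\Big\rangle=\Big\langle1_G\prod_aY(\tau_a)\Big\rangle_{Pl}+o(1)=O(1).
\end{equation}

These are the Laplace transforms of the $J$-th moment measures of the points $x_i$, restricted to $G$. Since they are bounded at every $\tau\in(0,\infty)^J$, the moment measures weighted by $e^{\tau\cdot x}$ are tight. The number $\mathcal N(y)$ of points above $y$ is at most $e^{-y}Y(1)$, so it has bounded moments on $G$. On the Plancherel side, convergence in law thus implies that the Laplace transforms converge to those of the Airy process. By \eqref{laplace} the same holds in our state. The continuity theorem for Laplace transforms then shows that $\vev{1_G\,\mathcal N(y)^J}$ tends to its Airy value for each $J$.

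In the Airy process $\mathcal N(y)$ has the law of a sum of independent Bernoulli variables with finite total mean, so its moments determine it. Therefore $\Prob(\mathcal N(y)=0)\to F_2(y)$. This is \eqref{TW} for $R_1$, and so also for $M$.
\end{proof}

\section{One long trace}\label{sec:word}

For a cyclic word $w$, let $r$ be the length of the longest subword that occurs at two different positions. It is infinite for a periodic word. In a random word, two given windows of length $L\le n/2$ agree with probability $d^{-L}$. So $r=O(\log n)$ for all but a fraction $1/n$ of the words.

\begin{theorem}\label{thm:word}
Consider the normalized states $\Tr(A_{w_1}\cdots A_{w_n})\vac$ for a sequence of words with $n\to\infty$, either in the planar limit or with $r^2n/N\to0$.
\begin{enumerate}
\item[(a)] If $r\le\sqrt n/(\log n)^4$, the diagram converges to the VKLS shape and $M/\sqrt n\to2$ in probability.
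\item[(b)] If $r=o(n^{1/30})$, the Tracy-Widom law \eqref{TW} holds.
\end{enumerate}
\end{theorem}

No average over words is taken here. The probabilities are those of a measurement in one pure state.

\subsection{Counting rearrangements}\label{sec:count}

We begin with a description of $\gamma$ that holds for any $\sigma$. The sites moved by $\gamma$ form maximal connected sets along the links, which I call pieces. A piece is either a whole cycle of $\sigma$ or a proper arc of one. A link between a moved site and a fixed site is always broken. So if there are $j$ arcs,
\begin{equation}
s=2j+e,
\end{equation}
where $e\ge0$ counts the broken links with both ends moved.

Join two pieces when $\gamma$ takes a site of one into the other. This splits $\gamma$ into connected factors. No link runs between different factors, so their commutators with $\sigma$ have disjoint supports and $u_T(\pi_\gamma)$ is multiplicative. For a factor with $s>0$ we will use $u_T\le sT\,n^{-s/2}$.

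Suppose $\gamma$ is connected and all its pieces are arcs. The broken links cut them into $j+e$ segments, which $\gamma$ translates rigidly. The images of the segments tile the same arcs. Number the arcs in one of the $j!$ possible ways. Then $\gamma$ is determined by the following data.
\begin{itemize}
\item The number of segments and of images in each arc, and the matching of segments to images. There are at most $\binom{j+e-1}e^2(j+e)!$ choices.
\item The lengths of the segments. Regard each segment as an edge from its arc to the arc containing its image. This graph is connected, and at each vertex the incoming and outgoing lengths have the same sum. All lengths are therefore fixed by those of the $e+1$ edges outside a spanning tree.
\item The positions of the $j$ arcs.
\end{itemize}

Now let $\sigma$ be an $n$-cycle and $\rho=\ket w\langle w|$. Then $\nu=1$, and $\tr(\rho\gamma)$ is one if $\gamma$ preserves $w$ and zero otherwise. This weight is also multiplicative, so $\Delta\le \exp(W)-1$, where $W$ is the sum \eqref{Delta} over connected $\gamma$.

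Each segment is a repeated subword, so its length is at most $r$. If $kr<n$, the whole cycle cannot be a piece. Let $x$ be the largest frequency of a letter in $w$. The first arc has $n$ positions. Each further arc along the tree has at most $xn$, because one of its letters is prescribed. We find
\begin{equation}\label{Wword}
W\le T\sum_{\substack{j\ge1,\ e\ge0\\2j+e\le k}}(2j+e)\binom{j+e-1}e^2\frac{(j+e)!}{j!}\,r^{e+1}x^{j-1}n^{-e/2}.
\end{equation}

Dropping $x$, and bounding the binomials and factorials by $k^{3e}$, gives
\begin{equation}
W\le k^2Tr\sum_e\left(rk^3/\sqrt n\right)^e.
\end{equation}
For $k=C\lambda$, $T=C\lambda/\sqrt n$ and $r\le\sqrt n/(\log n)^4$ this tends to zero. Lemma \ref{lem:crit} then proves (a) in the planar limit.

For (b) we keep $x$. A run of one letter has length at most $r+1$, so $1-x\ge1/(r+2)$. Hence $y=x^{1/3}$ satisfies $(1-y)^{-1}\le9r$. Use $2j+e\le2j(e+1)$ and $(j+e)!/j!\le k^e$, together with $\sum_j\binom{j+e-1}ey^{j-1}=(1-y)^{-e-1}$ for each binomial and $\sum_jjy^{j-1}=(1-y)^{-2}$. Then
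\begin{equation}
W\le CTr^5\sum_e(e+1)\left(81r^3k/\sqrt n\right)^e .
\end{equation}
This tends to zero for $T=Cn^{-1/6}$, $k=Cn^{1/3}\log n$ and $r=o(n^{1/30})$, which proves (b) in the planar limit.

\subsection{Finite $N$}

At finite $N$ the planar probabilities are multiplied by $\Omega_N(R)/\vev{\Omega_N}$. It is enough to show that $\vev{|\Omega_N-1|}\to0$.

By \eqref{master}, $\vev{\Omega_N}$ is the sum of $N^{-|\pi_\gamma|}$ over the $\gamma$ that preserve $w$. Since $w$ is not periodic, $\pi_\gamma$ determines $\gamma$. The $s$ broken links cut the circle into $j\le s/2$ fixed intervals and $s-j$ moved intervals of length at most $r$. The number of possible sets of broken links is thus at most $\binom nj(2r)^s$, also when $j=0$, and $\binom nj\le(n/s)^js^j/j!\le3^s(n/s)^{s/2}$.

On a given set, $|\pi|\ge s/2$ implies $N^{-|\pi|}\le(s/N)^{s/2}s^{-|\pi|}$. Moreover $\sum_{\pi\in S_s}s^{-|\pi|}=\prod_{i<s}(1+i/s)\le2^s$. Altogether,
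\begin{equation}
0\le\vev{\Omega_N}-1\le\sum_{s\ge2}s\left(12\,r\sqrt{n/N}\right)^s\longrightarrow0 .
\end{equation}

On the event $G$ we have $\log\Omega_N=K_2/N+O(n^2/N^2)$, where $K_2$ is the sum of the contents. Transposition preserves $G$ and reverses $K_2$, so $\vev{1_G\cosh(K_2/N)}\le1+o(1)$. Hence $K_2/N\to0$ and $\Omega_N\to1$ in probability. A nonnegative variable that tends to one in probability, and whose mean tends to one, converges in $L^1$. This completes the proof of Theorem \ref{thm:word}.

\subsection{Where a string is not a submatrix state}

The bound on $r$ in (a) is optimal up to the logarithms. Suppose the first $L$ letters of $w$ are equal, and write $\sigma=(1\cdots L{+}1)(L{+}1\cdots n)$. Summing over permutations of the equal letters replaces the first factor by the sum of all long cycles of $S_{L+1}$. This sum vanishes in every irreducible representation except the hooks. So every diagram in the state contains a hook with $L+1$ boxes, and $R_1+M\ge L+2$. By transposition symmetry, $\Prob(M>L/2)\ge1/2$ in the planar limit. Taking $L=\lceil5\sqrt n\rceil$ and random remaining letters gives words with $r\le6\sqrt n$ for which (a) fails.

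For almost every word the theorem holds when $n\log^2n\ll N$. This is also optimal up to the logarithms. Let $w$ be any nonperiodic word, and suppose $n\ge10dN$. At least $n!\,d^{-n}$ permutations preserve $w$, so by \eqref{master} the diagram with one row has planar probability at least $d^{-n}$. It has $N^n\Omega_N\ge n!\ge(n/3)^n$. Any diagram with $R_1\le n/10d$ has $N^n\Omega_N\le(n/5d)^n$. Therefore at finite $N$
\begin{equation}
\Prob\left(R_1\le n/10d\right)\le(3/5)^n .
\end{equation}
A finite fraction of the boxes sits in the first row, and the shape is not VKLS. It is well known that long traces cease to be orthogonal \cite{BBNS}. What we learn here is that for $N\ll n\ll N^2$ no nonperiodic trace resembles the microcanonical ensemble, even though traces count its entropy correctly.

\section{Turning on the interactions}\label{sec:thermal}

Let $h$ be a hermitian operator on $V\otimes V$, and add to the number operator the interaction
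\begin{equation}\label{H}
H=\frac1N\,h^{ab}_{a'b'}\,(A_a)^i_j(A_b)^j_k\,\frac\partial{\partial(A_{a'})^i_l}\frac\partial{\partial(A_{b'})^l_k}.
\end{equation}
It conserves $n$. In the planar limit it preserves $\sigma$ and becomes the spin chain Hamiltonian $H_\sigma=\sum_{\sigma(p)\ne p}h_{p,\sigma(p)}$. For $d=2$ and $h$ proportional to one minus the exchange operator, \eqref{H} is the one loop dilatation operator in the $SU(2)$ sector of ${\cal N}=4$ SYM \cite{MZ,BKS}. It also defines the $SU(2)$ spin matrix theory at any coupling \cite{HO}.

\begin{theorem}\label{thm:thermal}
Let $h\ge0$, with $h(v_0\otimes v_0)=0$ for some $v_0\ne0$, and fix any $0\le\beta<\infty$. Consider the Gibbs state proportional to $e^{-\beta H}$ on all singlets with $n$ quanta. Let $n\to\infty$, either in the planar limit or with $n^{5/2}/N\to0$. Then the diagram converges to the VKLS shape and \eqref{TW} holds. In the planar limit the same is true of the Gibbs state of a single trace, for every hermitian $h$.
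\end{theorem}

The condition on $h$ says that there is a ground state like the BPS state $\Tr Z^n$. It is only used to rule out a condensate of short traces. Integrability plays no role, and $\beta\|h\|$ can be arbitrarily large.

\subsection{Permuting the sites of a thermal chain}

Let $\rho=e^{-\beta H_\sigma}/Z$ be the Gibbs state on $V^{\otimes n}$. The following bound replaces the absence of repeated subwords.

\begin{lemma}\label{lem:rigid}
There is $x<1$, depending only on $d$ and $\beta\|h\|$, such that $|\tr(\rho\gamma)|\le x^{m(\gamma)}$ for all $n$, $\sigma$ and $\gamma$.
\end{lemma}

At infinite temperature this is elementary. The plan is to write $\rho$ as a sum of terms in which many of the moved sites are exactly at infinite temperature. Decompositions in a similar spirit appear in work on the separability of Gibbs states \cite{BLMT,Scalet}.

\begin{proof}
We use Araki's locality estimate \cite{Araki69}. Let $Q$ be the sum of the terms of $H_\sigma$ acting on a given site, and $Q(u)=e^{uH_\sigma}Qe^{-uH_\sigma}$. Let $Q^{[\ell]}(u)$ be defined in the same way, keeping only the terms of $H_\sigma$ within distance $\ell\ge1$ of the site. Then for $0\le u\le\beta/2$,
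\begin{equation}\label{araki}
\|Q^{[\ell]}(u)\|\le C_0,\qquad\|Q(u)-Q^{[\ell]}(u)\|\le C_0e^{-\ell},
\end{equation}
with $C_0$ depending only on $\beta$ and $\|h\|$. The reason is that the two commutator series agree below order $\ell$. Since an interval can only grow at its two ends, both are majorized by the entire function $\|Q\|\exp(2v+2e^v-2)$ of $v=2\|h\|u$. This applies equally to closed chains.

Fix a large integer $b$. Choose $p\ge m(\gamma)/(4b+1)$ moved sites at mutual distances greater than $2b$, and label them $j=1,\dots,p$. The sites within distance $b$ of site $j$ form its cell. For a subset $U$ of the chosen sites let $H_U=H_\sigma-\sum_{j\in U}Q_j$. By inclusion and exclusion, for any $K>0$,
\begin{equation}
\rho=\sum_S\rho_S,\qquad\rho_S=\frac1Z\sum_{U\supseteq S}(-1)^{|U\setminus S|}K^{-|U|}e^{-\beta H_U}.
\end{equation}
The operator $\rho_S$ acts as the identity on the sites in $S$. The partial trace of $\gamma$ over $S$ is a permutation of the other sites, times a factor $d$ for each cycle of $\gamma$ contained in $S$. There are at most $|S|/2$ such cycles. Hence
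\begin{equation}\label{tracenorm}
|\tr(\rho\gamma)|\le\sum_Sd^{-|S|/2}\|\rho_S\|_1 .
\end{equation}

To estimate this, write $e^{-\beta H_U}/Z=\rho^{1/2}E_UE_U^\dagger\rho^{1/2}$. The operator $E_U=e^{\beta H_\sigma/2}e^{-\beta H_U/2}$ is the ordered exponential of $\sum_{j\in U}Q_j(u)$ over $0\le u\le\beta/2$. Split
\begin{equation}
Q_j=Q_j^{[b]}+\sum_{l\ge1}\left(Q_j^{[(l+1)b]}-Q_j^{[lb]}\right).
\end{equation}
The $l$-th term of the sum has norm at most $2C_0e^{-lb}$ and meets at most $l+3$ cells. The ordered exponential $g_j$ of $Q_j^{[b]}$ is supported in cell $j$. Choose $K=e^{\beta C_0}$, which does not depend on $b$. Then the operators $F_j=g_jg_j^\dagger/K$ commute and satisfy $K^{-2}\le F_j\le1$.

Expand $E_U$ and $E_U^\dagger$ in Dyson series in the terms with $l\ge1$. Let $\alpha$ label a list of insertions, including their times. Let $\delta_\alpha$ be the product of their norms, and $D$ the set of cells they meet, including the cells they are centered on. The evolution in the other cells commutes with all the insertions. So the contribution of $\alpha$ to $K^{-|U|}E_UE_U^\dagger$ is
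\begin{equation}
O_{\alpha,U\cap D}\prod_{j\in U\setminus D}F_j,\qquad\|O_{\alpha,U\cap D}\|\le K^{|D|}\delta_\alpha .
\end{equation}
Here $O$ commutes with all $F_j$ outside $D$, and it is zero if some insertion is centered outside $U$.

In $\rho_S$, the sum over $U\setminus D$ now produces the positive operator
\begin{equation}
P=\prod_{j\in S\setminus D}F_j\prod_{j\notin S\cup D}(1-F_j).
\end{equation}
Since $P$ commutes with $O$, we have $\|\rho^{1/2}OP\rho^{1/2}\|_1\le\|O\|\tr(\rho P)$. Summing $d^{-|S\setminus D|/2}P$ over $S\setminus D$ gives
\begin{equation}
\prod_{j\notin D}\left(1-(1-d^{-1/2})F_j\right)\le q^{\,p-|D|},\qquad q=1-\frac{1-d^{-1/2}}{K^2}<1 .
\end{equation}
There are $3^{|D|}$ choices of $S\cap D\subseteq U\cap D$. So \eqref{tracenorm} is at most
\begin{equation}
q^p\sum_\alpha\delta_\alpha\left(\frac{3K}q\right)^{|D|}\le q^p\exp\Big(2\beta C_0\,p\sum_{l\ge1}e^{-lb}(3K/q)^{l+3}\Big).
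\end{equation}
For $b$ large enough this is at most $q^{p/2}$. The lemma follows with $x=q^{1/(8b+2)}$.
\end{proof}

\subsection{A fixed set of traces}

Let $|\mathsf c|$ be the length of a cycle $\mathsf c$ of $\sigma$, and assume
\begin{equation}\label{few}
\sum_{\mathsf c}|\mathsf c|^{-1/2}\le\Lambda
\end{equation}
for a constant $\Lambda$. A single trace satisfies this with $\Lambda=1$. The $i$-th shortest cycle has length at least $(i/\Lambda)^2$, so any $g$ cycles have total length at least $g^3/3\Lambda^2$. It follows that for fixed $C$ and $y<1$,
\begin{equation}\label{sumC}
\sum_\CC(|\CC|!)^2\prod_{\mathsf c\in\CC}Cy^{|\mathsf c|}\le\sup_g\left[(g!)^2C^gy^{g^3/6\Lambda^2}\right]\prod_{\mathsf c}\left(1+y^{|\mathsf c|/2}\right)\le C_\Lambda,
\end{equation}
where $\CC$ runs over all sets of cycles.

First consider the centralizer. At most $|\CC|!\prod|\mathsf c|$ of its elements move exactly the cycles in $\CC$, so $\sum_{z\in\CZ_\sigma}x^{m(z)}\le C_\Lambda$ by \eqref{sumC}. The number $\nu$ is a product of factors $\nu_\ell$, one for each cycle length. There are at most $\Lambda\sqrt\ell$ cycles of length $\ell$, so Lemma \ref{lem:rigid} gives $|\nu_\ell-1|\le\sum_{g\ge1}(\Lambda\ell^{3/2}x^\ell)^g$. This is small and summable for $\ell$ beyond some $\ell_0(\Lambda)$. Each remaining factor is a multiple of the expectation of a nonzero projector on a bounded number of sites, where the Gibbs state is bounded below. Thus $1/C_\Lambda\le\nu\le C_\Lambda$.

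The weight $x^{m(\gamma)}u_T(\pi_\gamma)$ is multiplicative, and the connected factors with $s=0$ multiply to an element of $\CZ_\sigma$. So $\Delta\le C_\Lambda(\exp(W)-1)$, where $W$ is the total weight of the connected $\gamma$ with $0<s\le k$.

Let such a $\gamma$ have $j$ arcs and a set $\CC$ of $g$ whole cycles as its pieces, and put $v=j+g$. Open each whole cycle at a link chosen in advance, so that it becomes an interval with a fixed position. Cut the intervals at the broken links, and at the links that $\gamma$ maps to opened links. This gives $v+a$ segments with $a\le e+g$. The encoding of section \ref{sec:count} now applies. There are $a+1$ free lengths and at most $n^j$ positions. The number of matchings, divided by the $j!$ numberings of the arcs, is at most
\begin{equation}\label{match}
\binom{v+a-1}a^2\frac{(v+a)!}{j!}=\binom{v+a-1}a^2\binom{v+a}a\binom vg\,a!\,g!\,.
\end{equation}

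Put $y=x^{1/4}$. Since $s\le2m$, we have $sx^m\le Cy^{3m}$. One factor $y^m$ bounds the sum over the free lengths by $C^{a+1}$. A second is at most $y^v$, and bounds the sum over $v$ of the binomials in \eqref{match} by $C^{1+a+g}$. The third is at most $\prod_{\CC}y^{|\mathsf c|}$. Therefore
\begin{equation}
W\le CT\sum_\CC g!\prod_{\mathsf c\in\CC}\left(Cy^{|\mathsf c|}\right)\sum_{a\le k+g}C^a\,a!\;n^{-\max(a-g,0)/2}.
\end{equation}
For $a\ge g$ we have $a!\le2^ag!\,k^{a-g}$. When $k=o(\sqrt n)$ the last sum is thus at most $C^{g+1}g!$. By \eqref{sumC} we conclude that
\begin{equation}
\Delta(T,k)\le C_\Lambda T\qquad\text{for }T\le1,\quad k=o(\sqrt n).
\end{equation}
Lemma \ref{lem:crit} now gives the VKLS shape and \eqref{TW} along every sequence of $\sigma$ satisfying \eqref{few}, hence uniformly over them. This includes the single trace statement of Theorem \ref{thm:thermal}.

\subsection{The gas of traces and the nonplanar terms}

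For the full planar ensemble it remains to show that \eqref{few} holds with probability close to one when $\Lambda$ is large. It suffices to bound the mean of its left side.

Let $Z_\ell$ be the partition function of a closed chain of length $\ell$. Changing one link changes $\log Z_\ell$ by a bounded amount, so $\log Z_\ell$ is additive up to a constant. Hence $Z_\ell\asymp e^{\phi\ell}$ for some $\phi$, where $\asymp$ means equality up to constant factors. Moreover $\phi>0$ by the variational principle. A product state that differs from $v_0$ with probability $\epsilon$ on each site has energy density $O(\epsilon)$, but entropy density at least $\epsilon\log(1/\epsilon)$.

Let $\zeta_\ell(\beta)$ be the partition function of one trace of length $\ell$. It equals $\nu Z_\ell/\ell\asymp e^{\phi\ell}/\ell$, and $\zeta_\ell(i\beta)\le\zeta_\ell(\beta)$ for integers $i\ge1$ because $h\ge0$. Write the planar partition function at level $n$ as $a_ne^{\phi n}$. The traces form a Bose gas, so
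\begin{equation}
na_n=\sum_{m=1}^nb_m\,a_{n-m},\qquad b_m=e^{-\phi m}\sum_{i\ell=m}\ell\,\zeta_\ell(i\beta)\asymp1 .
\end{equation}
Thus $na_n$ is comparable to the increasing sequence $\sum_{m<n}a_m$, and $a_{n-m}/a_n\le Cn/\max(n-m,1)$. The mean number of traces of length $\ell\le n/2$ is then
\begin{equation}
\sum_{i\ge1}\zeta_\ell(i\beta)\,e^{-\phi i\ell}\,\frac{a_{n-i\ell}}{a_n}\le\frac C\ell\Big(2+\sum_{i\ge2}(1+i\ell)e^{-\phi(i-1)\ell}\Big)\le\frac C\ell .
\end{equation}
At most one trace is longer than $n/2$. Since $\sum\ell^{-3/2}$ converges, the planar statement is proved.

Finally take $N\ge n$ finite, so that $\mathcal H_n$ is isomorphic to the space of singlets. Let the derivatives in \eqref{H} act on the sites $p$ and $p'$. If $\sigma(p)=p'$, a closed index loop cancels the $1/N$ and gives the planar term. Otherwise $\sigma$ is multiplied by the transposition of $p'$ and $\sigma(p)$. For each pair $(p,p')$ this map is at most $n$ to one, so its norm is at most $\sqrt n$. In the planar inner product, therefore,
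\begin{equation}
\|H-H_{\rm planar}\|\le\delta=\|h\|\,n^{5/2}/N .
\end{equation}
The Dyson series and H\"older's inequality give
\begin{equation}
\|e^{-\beta H}-e^{-\beta H_{\rm planar}}\|_1\le(e^{\beta\delta}-1)\Tr e^{-\beta H_{\rm planar}}.
\end{equation}
The traces $\Tr(fe^{-\beta H})$ do not depend on the inner product. So the laws of $R$ at finite and infinite $N$ differ by $O(\delta)$ in total variation. This completes the proof of Theorem \ref{thm:thermal}.

By Markov's inequality, the theorem also constrains individual energy eigenstates. In any eigenbasis, states carrying all but $o(1)$ of the Boltzmann weight have $M/\sqrt n\to2$ in probability.

When $h=0$ the restriction on $N$ can be removed. The multiplicity of an allowed diagram does not depend on $N$, so the microcanonical law is the planar law conditioned on $M\le N$. The theorem then holds whenever $N-2\sqrt n\gg n^{1/6}$. This recovers the free results throughout the window $1\ll E\ll N^2$ and up to the endpoint $E\simeq N^2/4$ of \cite{HJPW,BY}.

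\section{Fluctuations of the shape and R\'enyi entropies}\label{sec:renyi}

So far the coupling has dropped out of every answer. It reappears in the fluctuations of the diagram around its limit shape. Let $K_k$ be the sum of all $k$-cycles in $S_n$, and put $\eta_k=\sqrt k\,K_k/n^{k/2}$ for $k\ge2$. These are the normal modes of the shape. In the Plancherel measure they become independent Gaussians of unit variance, by Kerov's theorem \cite{IO}.

\begin{theorem}\label{thm:clt}
In the planar Gibbs state of a single trace, for any hermitian $h$ and any finite $\beta$, the $\eta_k$ converge to independent centered Gaussians with variances
\begin{equation}\label{var}
1+2q_k,\qquad q_k=\sum_{L\ge1}\tr\rho_L^k .
\end{equation}
Here $\rho_L$ is the reduced density matrix of $L$ consecutive sites in the Gibbs state of the infinite chain.
\end{theorem}

\begin{proof}
Let $K_\mu$ be the sum of the permutations with $m_k$ cycles of length $k\ge2$, and let $s=\sum km_k>0$ be fixed. By \eqref{master}, $\nu\vev{K_\mu}$ is the sum of $\tr(\rho\gamma)$ over the $\gamma$ for which $\pi_\gamma$ has this type. By Lemma \ref{lem:rigid}, $\nu\to1$ and the $\gamma$ that move every site contribute $O(n^{s+1}x^n)$. For the others the sums over segment lengths converge absolutely, so the terms with $j$ arcs contribute $O(n^j)$. Only $e=0$ survives at order $n^{s/2}$.

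When $e=0$, $\gamma$ permutes whole arcs. A cycle of $k$ arcs, of common length $L$, gives two $k$-cycles in $\pi_\gamma$, one at the left ends and one at the right ends. So all $m_k$ must be even.

For most positions the distances between the arcs diverge. Any limit of $\rho$ around the $j$ arcs is then a KMS state of $j$ decoupled infinite chains. These form a one dimensional system with nearest neighbor interactions, which has a unique KMS state \cite{Araki75}. The limit is therefore the product state, and a cycle of $k$ arcs contributes $\tr\rho_L^k$. Summing over lengths by dominated convergence, and including the symmetry factors,
\begin{equation}\label{Kmu}
n^{-s/2}\vev{K_\mu}\longrightarrow\prod_k\frac{(q_k/k)^{m_k/2}}{(m_k/2)!}.
\end{equation}
The limit is zero if some $m_k$ is odd.

Put $\eta_\mu=n^{-s/2}K_\mu\prod_kk^{m_k/2}m_k!$, and let $He_m$ be the monic Hermite polynomials for unit variance. It is shown in section 6 of \cite{IO} that $\prod_kHe_{m_k}(\eta_k)$ equals $\eta_\mu$ plus a finite combination of the $\eta_{\mu'}$ with coefficients $O(n^{-1/2})$. This is an algebraic identity, so it holds in any state. With \eqref{Kmu} it gives
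\begin{equation}
\Big\langle\prod_kHe_{m_k}(\eta_k)\Big\rangle\longrightarrow\prod_k\frac{m_k!}{(m_k/2)!}\,q_k^{m_k/2},
\end{equation}
again with limit zero if some $m_k$ is odd. A centered Gaussian of variance $1+2q$ satisfies $\vev{e^{u\eta-u^2/2}}=e^{qu^2}$, so it has exactly these Hermite moments. Gaussians are determined by their moments, and the theorem follows.
\end{proof}

In terms of the R\'enyi entropies of a segment of the string, $q_k=\sum_Le^{-(k-1)S_k(L)}$. In the free theory $S_k(L)=L\log d$, and the variance is $(d^{k-1}+1)/(d^{k-1}-1)$. Any interaction that changes the Gibbs state lowers some of these entropies, and so strictly increases every variance. The law of the diagram thus differs from the Plancherel measure even as $n\to\infty$, although its edge is the same.

\section{Conclusion}\label{sec:conc}

I have shown that the identification of a long string with a deconfined submatrix holds for individual states. Almost every trace with $n\log^2n\ll N$ is, up to a vanishing error, the gauge average of a state of an $m\times m$ block as soon as $m-2\sqrt n\gg n^{1/6}$. It is almost orthogonal to all such states when $2\sqrt n-m\gg n^{1/6}$. The crossover is the Tracy-Widom distribution. The conclusion can fail when the word has repetitions of length of order $\sqrt n$, and the VKLS shape is lost when $n$ is a large multiple of $N$.

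The same law holds at finite coupling. The interaction changes the energy and the entropy by amounts of order $n$, but the size of the submatrix is fixed by the number of quanta alone. The dependence on the dynamics appears in the variances \eqref{var}.

The proofs cover bosonic letters and interactions that conserve $n$. At finite coupling they require $n^{5/2}\ll N$, so they do not reach the regime $n\sim N^2$, where the splitting and joining of strings is essential. In particular they do not establish the submatrix description of small black holes in $AdS_5\times S^5$. The natural next step is to control the nonplanar terms of \eqref{H} throughout $n\ll N^2$.

\end{document}
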